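# Convergence of maximum marginal likelihood hyper-parameter estimation in image restoration beyond the infinite-range model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gradient descent and the EM algorithm for the hyper-parameters of a binary Markov random field on an arbitrary regular graph. For an ordered source and any noise level, both algorithms reach a small neighborhood of the true values from every initial condition, provided that the degree is large. For any degree and any temperature, EM converges globally and geometrically to the maximum marginal likelihood estimate, provided that the noise is low. Both results hold for a single degraded image of finite size. Near the critical point of the square lattice, EM is locally convergent even at high noise, while gradient descent with a fixed step is unstable. No replica calculation is used.

## I. INTRODUCTION

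Bayesian image restoration with a Markov random field prior [1] is a problem of disordered spin systems. Nishimori and Wong [2] showed that the restoration is best when the hyper-parameters equal their true values. These values are usually unknown, and are estimated by maximizing the marginal likelihood with gradient descent or the EM algorithm [3]. Inoue and Tanaka [4] derived macroscopic equations for both procedures in the infinite-range model by the replica method. Solving them numerically for one source temperature and one noise level, they found that both reach the true values and that EM is faster.

Later work has only partly explained this observation. The maximum marginal likelihood estimate is consistent on lattices [5], but this does not say that an algorithm finds it. Trajectories of EM have been computed within belief propagation [6]. For independent pixels, global convergence of averaged EM was proved by Xu, Hsu and Maleki [7] for two symmetric Gaussians, and by Balanov and Bendory [8] for all univariate mixtures with known common variance. For hidden Markov chains there are local guarantees [9]. For linear regression with a product prior, adaptive Langevin learning reaches a critical point under a log-Sobolev condition [10].

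The closest rigorous study is that of Lee, Mukherjee and Mukherjee [11]. They estimate the signal strength under Ising labels, mainly on dense graphs and with the coupling known. They note that global convergence of EM for dependent labels has yet to be studied.

In this paper we estimate the coupling and the field together, on general regular graphs. Theorem 1 proves the convergence observed in [4] for every ordered source and every noise level, and extends it to all regular graphs of large degree. Theorem 2 treats every fixed degree, including the square lattice, at low noise. Theorem 3 and Proposition 4 show that near the critical temperature gradient descent can fail altogether.

Section II sets up the model. Section III derives the properties of the marginal likelihood that we need, and Sec. IV applies them to the two algorithms. Section V is a summary.

## II. STATISTICAL MECHANICAL FORMULATION

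The $N$ pixels are the vertices of a simple $D$-regular graph. Let $A$ be its adjacency matrix divided by $D$, and put $H(\sigma)=\frac12\sigma^{T}A\sigma$ for $\sigma\in\{\pm1\}^N$. The original image $\xi$ has a law proportional to $e^{J_*H(\xi)}$. It is degraded to

$$\tau_i=h_*\xi_i+z_i ,$$

where $h_*>0$ and the $z_i$ are independent standard Gaussians. The model of [4] is the case $D=N-1$, with $J_*=1/T_s$ and the noise variance scaled to one.

Write $\eta=(J,h)$, $\eta_*=(J_*,h_*)$ and $T(\sigma)=(H(\sigma),\tau\cdot\sigma)$, and define

$$F(\eta)=\frac1N\log\sum_\sigma e^{\eta\cdot T(\sigma)},\qquad \psi(J)=F(J,0),\qquad \Psi(\eta)=\psi(J)+\frac{h^2}{2}.$$

Up to a constant, the log marginal likelihood per pixel is $L=F-\Psi$. Both $F$ and $\Psi$ are convex. The gradient and Hessian of $NF$ are the posterior mean and covariance of $T$. Given $\tau$, the image $\xi$ is distributed as the posterior at $\eta_*$, so

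$$\mathbb E\nabla F(\eta_*)=\mathbb E\,T(\xi)/N=\nabla\Psi(\eta_*).\tag{1}$$

We search over a rectangle $R=[J_-,J_+]\times[h_-,h_+]\subset(0,\infty)^2$ with $\eta_*$ in its interior. Let $g$ be $\nabla L$ with any component that points out of $R$ set to zero. A point is *stationary* if $g=0$. Gradient descent on $-L$ is the flow

$$c_J\,\dot J=g_J,\qquad c_h\,\dot h=g_h,\tag{2}$$

with fixed $c_J,c_h>0$. Along it, $\dot L=g_J^2/c_J+g_h^2/c_h$. The EM algorithm is

$$\eta_{t+1}=\mathcal M(\eta_t)=\arg\max_{\eta\in R}\{\eta\cdot\nabla F(\eta_t)-\Psi(\eta)\}.\tag{3}$$

Its fixed points are the stationary points. Convexity of $F$ gives

$$L(\eta_{t+1})-L(\eta_t)\ge\Gamma(\eta_t)\equiv\max_{\eta\in R}\{(\eta-\eta_t)\cdot\nabla F(\eta_t)-\Psi(\eta)+\Psi(\eta_t)\}\ge0.\tag{4}$$

Thermal averages are taken to be exact, except in Sec. IV C.

## III. PROPERTIES OF THE MARGINAL LIKELIHOOD

### A. Free energy on graphs of large degree

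Let $J_*>1$, and let $m_0>0$ solve $m_0=\tanh(J_*m_0)$. Let $y$ have the density $p_*$ of the mixture of $\mathcal N(\pm h_*,1)$ with weights $(1\pm m_0)/2$. The replica calculation of [4] leads to

$$F_\infty(J,h)=\max_b\Big\{\mathbb E\log2\cosh(b+hy)-\frac{b^2}{2J}\Big\}.\tag{5}$$

Define $\psi_\infty,\Psi_\infty,L_\infty$ from $F_\infty$ as above. We show that (5) holds on every graph of large degree, even when the original image breaks into domains of opposite magnetization. The low-rank approximation in the proof follows the idea of Basak and Mukherjee [12] for the pure model.

**Lemma 1.** *Let $\delta>0$ and let $K\subset(0,\infty)^2$ be compact. There are $D_0,c>0$ such that, on every regular graph with $D\ge D_0$, we have $|\Psi-\Psi_\infty|\le\delta$ on $K$ and, with probability at least $1-e^{-cN}$, $|F-F_\infty|\le\delta$ on $K$.*

*Proof.* Here $o(\cdot)$ refers to $D\to\infty$, uniformly in the graph.

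*The prior.* Put $\epsilon=D^{-1/4}$. Since ${\rm tr}A^2=N/D$, at most $ND^{-1/2}$ eigenvalues of $A$ exceed $\epsilon$. Let $B$ be the corresponding spectral part of $A$. In the range of $B$, the ball of radius $\sqrt N$ has an $\epsilon\sqrt N$-net $\mathcal U$ with $\log|\mathcal U|\le ND^{-1/2}\log(3/\epsilon)=o(N)$.

We have $\sigma^TA\sigma\le\sigma^TB\sigma+\epsilon N$ and, for $u\in\mathcal U$,

$$\tfrac12\sigma^TB\sigma=u\cdot\sigma-\tfrac12u^TB^{-1}u+\tfrac12(u-B\sigma)^TB^{-1}(u-B\sigma).$$

For the $u$ nearest to $B\sigma$, the last term is at most $\epsilon N/2$. Since $1/x\ge2-x$ for $x>0$, we also have $u^TB^{-1}u\ge|u|^2+\mathcal E(u)$, where $\mathcal E(u)=u^T(1-A)u\ge0$. Hence

$$e^{JH(\sigma)}\le e^{J\epsilon N}\sum_{u\in\mathcal U}\exp\Big(J\big[u\cdot\sigma-\tfrac12|u|^2-\tfrac12\mathcal E(u)\big]\Big).\tag{6}$$

Summing over $\sigma$ gives $\psi\le\psi_\infty+o(1)$. The Gibbs variational principle with a homogeneous product measure gives $\psi\ge\psi_\infty$.

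*Decomposition of the source.* Let $\pi_u$ be the product measure with means $\tanh(J_*u_i)$. By (6),

$$P(\xi)\le e^{o(N)}\sum_{u\in\mathcal U}e^{-W(u)}\pi_u(\xi),\qquad W(u)=\tfrac12J_*\mathcal E(u)+\sum_iV(u_i),\tag{7}$$

where $V(x)=\psi_\infty(J_*)-\log2\cosh(J_*x)+J_*x^2/2$. This function grows quadratically and has nondegenerate zeros at $\pm m_0$, so $V(x)\ge c(|x|-m_0)^2$.

Fix a small $\gamma>0$. The terms with $W(u)>\gamma N$ have total mass at most $e^{-\gamma N+o(N)}$. For any other $u$, let $s_i=\pm1$ be the sign of $u_i$. Since $\|1-A\|\le2$,

$$|u-m_0s|^2\le C\gamma N,\qquad \mathcal E(s)\le C\gamma N.$$

We can therefore couple $\pi_u$ to the product measure with means $m_0s_i$ so that they differ at $O(\sqrt\gamma N)$ pixels on average. Each such pixel changes $F$ by at most $2hh_*/N$. Under the second measure, $\tau_i=s_iy_i$ with independent $y_i\sim p_*$.

*The mean of $F$.* Fix $(J,h)$ and take $\tau_i=s_iy_i$. By (6),

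$$NF\le o(N)+\max_{v\in\mathcal U}\sum_i\big[\log2\cosh(Js_iv_i+hy_i)-Jv_i^2/2\big].$$

Each sum has mean at most $NF_\infty$. It is sub-Gaussian with variance proxy $CN$, because its terms are independent and $h$-Lipschitz in $y_i$. The maximum thus has mean at most $NF_\infty+C\sqrt{N\log|\mathcal U|}$, and $\mathbb EF\le F_\infty+o(1)$.

Conversely, let $b$ attain (5), so that $m\equiv\mathbb E\tanh(b+hy)=b/J$. Apply the Gibbs principle to the product measure with means $s_i\tanh(b+hy_i)$. Since $A_{ii}=0$,

$$N\,\mathbb EF\ge\tfrac12Jm^2s^TAs+N\big[\mathbb E\log2\cosh(b+hy)-bm\big]=NF_\infty-\tfrac12Jm^2\mathcal E(s).$$

Under $\pi_u$, therefore, $|\mathbb EF-F_\infty|\le C\sqrt\gamma+o(1)$.

*Concentration.* Under $\pi_u$ the $\tau_i$ are independent and sub-Gaussian, and $NF$ is $h$-Lipschitz in each. The martingale-difference bound shows that $F$ deviates from its mean by more than $\delta/2$ with probability at most $2e^{-cN}$. Choosing $\gamma$ small and summing in (7) proves the claim at one point.

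The Lipschitz constant of $F$ in $\eta$ is at most $\frac12+N^{-1}\sum|\tau_i|$, which is bounded outside an event of probability $e^{-cN}$. A finite grid then gives uniformity on $K$. ∎

### B. Stationary points of the limit

As a limit of convex functions, $F_\infty$ is convex. It need not be differentiable, because the maximum in (5) may be attained twice, as at a first-order transition of the random field model. A finite system rounds such a kink, and this could create a stationary point. We must therefore consider all subgradients.

**Lemma 2.** *There is a rectangle $R_0$, depending only on $\eta_*$, such that the following holds for every $R\supset R_0$. If $\eta\in R$ and a subgradient $p$ of $F_\infty$ at $\eta$ satisfy*

$$(p-\nabla\Psi_\infty(\eta))\cdot(\eta'-\eta)\le0\quad\text{for all }\eta'\in R,\tag{8}$$

*then $\eta=\eta_*$.*

*Proof.* Let $b_J$ be the largest root of $b=J\tanh b$, so that $\psi_\infty'=b_J^2/(2J^2)$. Put $\Theta(y)=\tanh(b+hy)$ and $a(b,h)=\mathbb E\,y\Theta$. By Danskin's theorem, $p$ is a convex combination of the vectors $(b^2/(2J^2),\,a(b,h))$ over the maximizers $b$ of (5). These maximizers are positive, because $p_*(y)>p_*(-y)$ for $y>0$ and $\mathbb E\tanh(hy)>0$.

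*All maximizers lie on one side of $b_J$.* The function

$$\ell(b)=\mathbb E\log[\cosh hy+\tanh b\,\sinh hy]$$

is strictly concave in $\tanh b$. Its derivative $\ell'(b)=\mathbb E\Theta-\tanh b$ thus changes sign at most once, from positive to negative. At a maximizer, $\ell'(b)=b/J-\tanh b$, which has the sign of $b-b_J$. Along the maximizers this common sign is therefore both nonincreasing and nondecreasing. So it is constant, and it is the sign of $p_J-\psi_\infty'$. In particular, $p_J=\psi_\infty'$ forces $b_J$ to be the only maximizer.

*The boundary.* If $J_-\le1$, then $p_J>0=\psi'_\infty$ at $J=J_-$, and (8) fails there. If $h_+\ge h_*+1$, then $p_h\le\mathbb E|y|<h_+$, and (8) fails at $h=h_+$.

Next, $a(b,0)=h_*m_0\tanh b$ and $\partial_ha=\mathbb E\,y^2{\rm sech}^2(b+hy)\ge0$. This derivative exceeds one near $b=h=0$, since $\mathbb Ey^2>1$. Hence $a(b,h)>h$ for all $b\ge0$ when $h>0$ is small, and (8) fails at $h=h_-$ for small $h_-$. We conclude that $p_h=h$.

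Suppose that (8) holds at $J=J_+$ along a sequence $J_+\to\infty$. Then every maximizer satisfies $b\ge b_J\to\infty$ and $\ell'(b)\ge0$. It follows that $h=p_h\to\bar h\equiv h_*m_0$. The inequalities of Fatou and Jensen give

$$1\ge\liminf\,\mathbb E\,\frac{1-\Theta}{1-\tanh b}\ge\mathbb Ee^{-2\bar hy}>e^{2\bar h^2-2\bar hh_*m_0}=1,$$

which is impossible. These four conditions define $R_0$.

*The interior.* We now have $b=b_J$, $\mathbb E\Theta=\tanh b$ and $\mathbb E\,y\Theta=h$. With $\varphi$ the standard Gaussian density, these equations say that

$$\Delta(y)=p_*(y)-\varphi(y)e^{-h^2/2}\frac{\cosh(b+hy)}{\cosh b}$$

is orthogonal to $1$, $\Theta$ and $y\Theta$. They are the stationarity conditions of a two-component mixture, whose landscape is known [7,8]. For completeness we give a short zero-counting argument of the kind used in [8].

The ratio $\Delta/\varphi$ is a sum of exponentials whose ordered coefficients change sign at most twice. By Descartes' rule it has at most two zeros, unless it vanishes identically. For nonzero $v=\alpha_0+\alpha_1\Theta+\alpha_2y\Theta$ we have

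$$v'/\Theta'=\alpha_1+\alpha_2\big[y+\sinh(2b+2hy)/(2h)\big],$$

so $v$ has at most two zeros counted with multiplicity.

If $\Delta\not\equiv0$, choose $v$ to change sign exactly where $\Delta$ does. For no sign change take $v=1$, for one at $y_1$ take $\Theta-\Theta(y_1)$, and for two take any nonzero $v$ vanishing at both. Then $\int v\Delta\ne0$, a contradiction. Thus $h=h_*$ and $b_J=J_*m_0$, which gives $J=J_*$. ∎

Any maximizer of $L_\infty$ on $R$ satisfies (8). Hence $\eta_*$ is the only maximizer.

### C. Low noise on graphs of any degree

We now fix $D$ and allow any $J_*>0$. Put $R_1=R\cap\{h\ge h_*/2\}$ and $c_0=[D(D+1)\cosh^2J_+]^{-1}$.

**Lemma 3.** *There is an absolute constant $C_0$ such that the following holds if*

$$h_*^2\ge C_0\big[(1+J_+)e^{2J_+}+\log D\big].\tag{9}$$

*First, $\nabla^2\Psi\ge c_0$ for $0\le J\le J_+$. Second, with probability $1-O(1/N)$,*

$$\nabla^2F\le\rho c_0\ \text{ on }R_1,\qquad \partial_hF\ge\min(2h,\tfrac34h_*)\ \text{ on }R,\tag{10}$$

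*where $\rho=CD^3e^{4J_+-h_*^2/2}\le e^{-h_*^2/3}$ and $C$ is absolute.*

*Proof. Curvature of the prior.* Choose an independent set of at least $N/(D+1)$ pixels and condition on all other spins. This bounds the variance of $H$ below by ${\rm sech}^2J\,\sum_i\langle(A\sigma)_i^2\rangle$, with the sum over that set. Pair correlations are nonnegative by Griffiths' inequality, so $\langle(A\sigma)_i^2\rangle\ge1/D$. Hence $\psi''\ge c_0$, and $\nabla^2\Psi\ge c_0$ because $c_0<1$.

*Curvature of the posterior.* We use a two-copy version of disagreement percolation [13]. Let $\sigma,\sigma'$ be independent posterior samples at $\eta\in R_1$. Given the other spins, $\sigma_i\ne{\rm sgn}\,\tau_i$ has probability at most $e^{2J_+-h_*|\tau_i|}$. The copies therefore disagree throughout a set $\mathcal C$ with probability at most $\prod_{i\in\mathcal C}\kappa_i$, where

$$\kappa_i=\min\big(1,2e^{2J_+-h_*|\tau_i|}\big).$$

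For a unit vector $e$, the difference $e\cdot(T(\sigma)-T(\sigma'))$ is a sum of terms $X_{\mathcal C}$ over the connected components of the disagreement set. They satisfy

$$|X_{\mathcal C}|\le2\sum_{i\in\mathcal C}(1+|\tau_i|)\le2\prod_{i\in\mathcal C}(2+|\tau_i|).$$

Exchanging the two copies on one component preserves their joint law. It reverses the sign of that term and leaves the others unchanged. All cross terms vanish, and so

$$\nabla^2F\le\frac{2S}{N}\ \text{ on }R_1,\qquad S=\sum_{\mathcal C\ {\rm connected}}\ \prod_{i\in\mathcal C}x_i,\qquad x_i=(2+|\tau_i|)^2\kappa_i.\tag{11}$$

The $|\tau_i|$ are independent whatever the law of $\xi$. Their density at $x\ge0$ is at most $2\varphi(x)e^{h_*x-h_*^2/2}$. Hence $\mathbb Ex_i$ and $\mathbb Ex_i^2$ are both at most $\zeta=C_1e^{2J_+-h_*^2/2}$, with $C_1$ absolute. By (9), $3eD\zeta\le1/2$.

At most $(eD)^n$ connected sets of size $n$ contain a given pixel [14], so $\mathbb ES\le2eD\zeta N$. Only intersecting pairs of sets contribute to the variance of $S$, and a union of size $n$ arises from at most $3^n$ pairs. Thus

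$${\rm Var}\,S\le N\sum_{n\ge1}(3eD\zeta)^n\le N.$$

By Chebyshev's inequality, $S\le3eD\zeta N$ with probability $1-O(1/N)$. This is the first bound in (10).

*Growth of the field.* With probability $1-O(1/N)$, the average of the $|\tau_i|$ is at least $7h_*/8$, and half of them exceed $h_*/2$. By convexity,

$$h\,\partial_hF\ge F(J,h)-F(J,0)=N^{-1}\log\langle e^{h\tau\cdot\sigma}\rangle_{\rm prior}.$$

The configuration ${\rm sgn}\,\tau$ has prior probability at least $e^{-JN}2^{-N}$. Keeping only this term gives $\partial_hF\ge7h_*/8-(J_++1)/h$. This is at least $3h_*/4$ when $hh_*\ge8(J_++1)$.

For smaller $h$ we use the random-cluster representation [15]. The prior average equals the mean of $\prod_{\mathcal C}\cosh(h\sum_{i\in\mathcal C}\tau_i)$, where the product is over clusters. Each edge is closed with conditional probability at least $e^{-2J/D}$, so each pixel is isolated with probability at least $e^{-2J}$. Jensen's inequality and $\log\cosh x\ge x^2/(2+2x)$ give

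$$h\,\partial_hF\ge\tfrac12e^{-2J_+}\log\cosh(hh_*/2)\ge\frac{e^{-2J_+}h^2h_*^2}{16(5+4J_+)}\ge2h^2,$$

where the last step uses (9). ∎

### D. A bound valid at every noise level

The next estimate needs no information about correlations in the posterior. For a displacement $d=(d_J,d_h)$, put

$$p(d)=\mathbb E\nabla F(\eta_*+d)-\nabla\Psi(\eta_*).$$

Let $w\sim\mathcal N(h_*,1)$, $\lambda=\mathbb E\,{\rm sgn}\,w>0$ and $r=\mathbb E\,w^2{\rm sech}^2(h_*w)$. With $z$ standard Gaussian, the bound ${\rm sech}\,x\le(1+x^2/2)^{-1}$ and Jensen's inequality give

$$r=e^{-h_*^2/2}\,\mathbb E\,z^2{\rm sech}(h_*z)\le\frac{e^{-h_*^2/2}}{1+h_*^2/2}.\tag{12}$$

Thus $r<1$ always, and $r<1/2$ for $h_*\ge0.9$.

**Lemma 4.** *On every regular graph and for every $J_*$,*

$$|p_J(d_J,0)|\le2|d_J|/\lambda^4.\tag{13}$$

*Moreover, for each $\Sigma_h>r$ there are $\Sigma_J,d_0>0$, depending only on $h_*$ and $\Sigma_h$, such that with $\|d\|^2=\Sigma_Jd_J^2+\Sigma_hd_h^2$,*

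$$p_J^2/\Sigma_J+p_h^2/\Sigma_h\le4\|d\|^2\quad\text{for }\|d\|\le d_0.\tag{14}$$

*Proof.* Let $f(d)=\mathbb EF(\eta_*+d)-\mathbb EF(\eta_*)-d\cdot\nabla\Psi(\eta_*)$, so that $p=\nabla f$. This function is convex, and it is nonnegative by (1). For any integrable function $U(\tau)$, Jensen's inequality and Bayes' rule give

$$\mathbb E\log\langle e^{d\cdot T}\rangle_{\eta_*}-\mathbb EU\le\log\mathbb E\,e^{d\cdot T(\xi)-U}.\tag{15}$$

For $d=(d_J,0)$ take $U=d_JH({\rm sgn}\,\tau)/\lambda^2$. Given $\xi$, its mean is $d_JH(\xi)$, and changing one $\tau_i$ changes it by at most $2|d_J|/\lambda^2$. McDiarmid's bounded-differences inequality bounds the right side of (15) by $Nd_J^2/(2\lambda^4)$. Hence $f(d_J,0)\le d_J^2/(2\lambda^4)$.

For $d=(0,d_h)$ take $U=\sum_i\log[\cosh((h_*+d_h)\tau_i)/\cosh(h_*\tau_i)]$. The $\tau_i\xi_i$ are independent copies of $w$, and

$$\mathbb E\big[e^{d_hw}\,\big|\,|w|\big]=\frac{\cosh((h_*+d_h)w)}{\cosh(h_*w)}.$$

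So the right side of (15) vanishes. Since $\mathbb E\,w\tanh(h_*w)=h_*$,

$$f(0,d_h)\le\mathbb E\log\frac{\cosh((h_*+d_h)w)}{\cosh(h_*w)}-h_*d_h=\tfrac12rd_h^2+O(|d_h|^3).$$

By convexity, $f(d)\le\epsilon f(d_J/\epsilon,0)+(1-\epsilon)f(0,d_h/(1-\epsilon))$. Choose $\epsilon$ with $r/(1-\epsilon)<\Sigma_h$ and put $\Sigma_J=1/(\epsilon\lambda^4)$. Then $0\le f(d)\le\|d\|^2/2$ on some ball $\|d\|\le2d_0$.

For $\|d\|\le d_0$ and $\|e\|=1$, convexity now gives

$$\|d\|\;p(d)\cdot e\le f(d+\|d\|e)-f(d)\le2\|d\|^2 .$$

Maximizing over $e$ proves (14). The same argument on the line $d_h=0$ proves (13). ∎

## IV. HYPER-PARAMETER ESTIMATION

### A. Global convergence of gradient descent and EM

We first combine Lemmas 1 and 2.

**Theorem 1.** *Let $J_*>1$, $h_*>0$, $R\supset R_0$ and $\epsilon>0$. There are $D_0,t_0,c>0$ such that the following holds on every regular graph with $D\ge D_0$, with probability at least $1-e^{-cN}$. From every initial value in $R$, both gradient descent (2) and EM (3) satisfy $|\eta_t-\eta_*|<\epsilon$ for all $t\ge t_0$.*

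*Proof.* Since $\eta_*$ is the only maximizer of $L_\infty$, there is a ball $\mathcal B$ around $\eta_*$ on which $L_\infty$ exceeds, by a fixed margin, all its values at distance at least $\epsilon$ from $\eta_*$. Let $K$ be a compact neighborhood of $R$ in $(0,\infty)^2$.

We claim that there is $\delta>0$ with the following property. Whenever $F$ and $\Psi$ are within $\delta$ of their limits on $K$, both $|g|\ge\delta$ and $\Gamma\ge\delta$ on $R\setminus\mathcal B$.

Otherwise there are functions $F_n\to F_\infty$ and $\Psi_n\to\Psi_\infty$, and points $\eta_n\to\eta\ne\eta_*$, at which $g$ or $\Gamma$ tends to zero. By convexity, along a subsequence $\nabla F_n(\eta_n)$ tends to a subgradient $p$ of $F_\infty$ at $\eta$. Likewise $\nabla\Psi_n(\eta_n)\to\nabla\Psi_\infty(\eta)$, because $\Psi_\infty$ is differentiable.

If $g\to0$, then (8) follows from $(\eta'-\eta_n)\cdot\nabla L_n\le(\eta'-\eta_n)\cdot g$. If $\Gamma\to0$, then $\eta$ maximizes $\eta'\cdot p-\Psi_\infty(\eta')$ on $R$, which again gives (8). Either case contradicts Lemma 2, and the claim follows.

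Decrease $\delta$ so that the margin survives for $L$, and apply Lemma 1. Outside $\mathcal B$, each algorithm increases $L$ at a rate bounded below. The oscillation of $L$ on $R$ is bounded, so the trajectory enters $\mathcal B$ within a time $t_0$ that does not depend on the graph. Afterwards $L$ never decreases, and the trajectory stays within distance $\epsilon$ of $\eta_*$. ∎

The theorem covers the infinite-range model, including the parameters $T_s=0.9$, $h_*=1$ of [4]. It also covers a two-dimensional image in which each pixel interacts with a wide but fixed window. No expansion property or relation between $D$ and $N$ is needed. The restriction $J_*>1$ is natural, since for $m_0=0$ the expression (5) does not depend on $J\le1$.

For small degree we use Lemma 3.

**Theorem 2.** *Let $D\ge1$, let $J_*\in(J_-,J_+)$ be arbitrary, and assume (9). On every $D$-regular graph, with probability $1-O(1/N)$, the likelihood has exactly one stationary point $\hat\eta$ in $R$, which is its global maximizer. From every initial value $(J_0,h_0)\in R$, gradient descent converges exponentially to $\hat\eta$, and EM satisfies*

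$$|\eta_{t+1}-\hat\eta|\le CD^3e^{4J_+-h_*^2/2}\,|\eta_t-\hat\eta|\quad\text{for }t\ge\log_2(h_*/h_0).$$

*Moreover $|\hat\eta-\eta_*|=O(N^{-1/2})$ in probability, uniformly in the graph and in $J_*$.*

*Proof.* By (10), EM obeys $h_{t+1}\ge\min(2h_t,3h_*/4)$, and the flow obeys $c_h\dot h\ge\min(h,h_*/4)$ while $h\le h_*/2$. Both therefore enter $R_1$ and stay there, and no point outside $R_1$ is stationary.

Since $\Psi$ is $c_0$-strongly convex, the maximizer in (3) is a $c_0^{-1}$-Lipschitz function of $\nabla F(\eta_t)$. By (10), $\mathcal M$ is a contraction of $R_1$ with factor $\rho$. This gives $\hat\eta$ and the EM rate. Also, $L$ is $c_0(1-\rho)$-strongly concave on $R_1$, so the flow converges exponentially.

For the last claim, let $\eta^\circ$ maximize $\eta\cdot T(\xi)/N-\Psi(\eta)$ on $R$. Its field component is the mean of the $\tau_i\xi_i$, truncated to $[h_-,h_+]$. Its coupling obeys the Chernoff bound $P(|J^\circ-J_*|\ge x)\le2e^{-Nc_0x^2/2}$, because $\psi''\ge c_0$. Hence $\eta^\circ-\eta_*=O(N^{-1/2})$ in probability.

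By Bayes' rule and (11),

$$\mathbb E\,|\nabla F(\eta_*)-T(\xi)/N|^2=N^{-1}\mathbb E\,{\rm tr}\nabla^2F(\eta_*)=O(1/N).$$

So $\mathcal M(\eta_*)-\eta^\circ$ is also of order $N^{-1/2}$. Finally, $|\hat\eta-\eta_*|\le|\mathcal M(\eta_*)-\eta_*|/(1-\rho)$. ∎

EM thus reaches statistical accuracy in $O(\log N)$ iterations, whether the source is below, at or above its critical temperature.

### B. The critical square lattice

We next compare the algorithms on the periodic square lattice, where $D=4$. By Onsager's solution [16], $\psi'$ converges locally uniformly to a continuous function $u$. Its derivative $u'$ diverges like $\log(1/|J-J_c|)$ at $J_c=2\log(1+\sqrt2)$.

As in [4], we average over the data, replacing $\nabla F$ by $\mathbb E\nabla F$, and take the thermodynamic limit. A trajectory here means any limit point, as $N\to\infty$, of the trajectories from a fixed initial value. We implement gradient descent by Euler steps of fixed sizes $\gamma_J,\gamma_h>0$. Assume $J_-<J_c<J_+$.

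**Theorem 3.** *(a) Suppose that $h$ is held at $h_*>0$, or that both hyper-parameters are estimated and $h_*\ge0.9$. If $J_*$ is close enough to $J_c$, then EM converges geometrically to $\eta_*$ from a neighborhood of $\eta_*$. If $h$ is held at $h_*$ and $J_*=J_c$, the convergence is superlinear:*

$$|J_{t+1}-J_c|\,\log\frac1{|J_{t+1}-J_c|}\le C\,|J_t-J_c| .$$

*(b) For any $h_*,\gamma_J,\gamma_h>0$, if $J_*$ is close enough to $J_c$, then $\eta_*$ is an unstable fixed point of gradient descent.*

*Proof.* Suppose $|J_*-J_c|\le\delta$. Let $\Lambda$ be the infimum of the secant slopes of $u$ on $[J_c-2\delta,J_c+2\delta]$, so that $\Lambda\to\infty$ as $\delta\to0$. Let $d$ and $d'$ be the displacements from $\eta_*$ before and after one step. We take $\|d\|\le\min(d_0,\delta\sqrt{\Sigma_J})$. The bounds of Lemma 4 do not depend on $N$, so they pass to the limit.

(a) One EM step satisfies

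$$|u(J_*+d_J')-u(J_*)|\le|p_J|,\qquad|d_h'|\le|p_h|.\tag{16}$$

By (12) we may choose $r<\Sigma_h<1/2$. Then choose $\delta$ so that $\Lambda>2\Sigma_J$. By (14), $|p_J|\le2\Sigma_J\delta<\Lambda\delta$. Monotonicity of $u$ gives $|d'_J|\le\delta$, and hence $|d_J'|\le|p_J|/\Lambda$. Using (14) again,

$$\|d'\|\le2\max(\Sigma_J/\Lambda,\Sigma_h)\,\|d\|,$$

which is a contraction.

When $h$ is held at $h_*$, (13) gives in the same way the factor $2/(\lambda^4\Lambda)$, at any noise level. At $J_*=J_c$, insert $|u(J)-u(J_c)|\ge c|J-J_c|\log(1/|J-J_c|)$ into (16) to obtain the superlinear bound.

(b) Fix any $\Sigma_h>r$. Unless it reaches the boundary of $R$, a gradient step is

$$d_J'=d_J-\gamma_J[u(J_*+d_J)-u(J_*)]+\gamma_Jp_J,\qquad d_h'=(1-\gamma_h)d_h+\gamma_hp_h .$$

In the cone $\Sigma_hd_h^2\le\Sigma_Jd_J^2$, (14) gives

$$|d_J'|\ge(\gamma_J\Lambda-1-3\gamma_J\Sigma_J)|d_J|,\qquad \sqrt{\Sigma_h}\,|d_h'|\le(1+\gamma_h+3\gamma_h\Sigma_h)\sqrt{\Sigma_J}\,|d_J| .$$

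For large $\Lambda$ the cone is preserved and $|d_J|$ at least doubles at each step. Every trajectory starting in the cone with $d_J\neq0$ therefore leaves a fixed neighborhood of $\eta_*$. ∎

The divergent specific heat thus affects the two algorithms in opposite ways. It is the curvature that a gradient step overshoots, and it is also the quantity by which the M step divides the error. Part (a) includes the noise level $h_*=1$ used in [4].

### C. Learning coupled to Glauber dynamics

In [4] the averages in the gradient come from two running Glauber processes, with posterior magnetization $m$ and prior magnetization $m_1$. In our notation the resulting equations for the infinite-range model are

$$\dot m=-m+\mathbb E\tanh(Jm+hy),\qquad \dot m_1=-m_1+\tanh(Jm_1),$$

$$c_J\dot J=\tfrac12m^2+m\dot m-\tfrac12m_1^2-m_1\dot m_1,\qquad c_h\dot h=\mathbb E\,y\tanh(Jm+hy)-h .$$

Theorem 1 does not carry over to these equations. Put $q=\mathbb E\tanh^2(h_*w)$.

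**Proposition 4.** *If $c_J<\frac{3}{2q}-3$, the fixed point $(J,h,m,m_1)=(J_*,h_*,m_0,m_0)$ is unstable to oscillations for all $J_*>1$ close enough to $1$.*

*Proof.* Let $\chi$, $k$ and $\tilde r$ be the averages of ${\rm sech}^2(J_*m_0+h_*y)$ multiplied by $1$, $y$ and $y^2$, respectively. Put

$$\chi_0=1-m_0^2,\qquad\tilde\chi=\chi+\frac{k^2}{c_h\omega+1-\tilde r}.$$

A linear perturbation proportional to $e^{\omega t}$ satisfies

$$\delta m=\frac{m_0\tilde\chi\,\delta J}{\omega+1-J_*\tilde\chi},\qquad\delta m_1=\frac{m_0\chi_0\,\delta J}{\omega+1-J_*\chi_0},\qquad c_J\omega\,\delta J=m_0(1+\omega)(\delta m-\delta m_1).$$

The characteristic equation is therefore

$$c_J\omega(\omega+1-J_*\tilde\chi)(\omega+1-J_*\chi_0)+m_0^2(1+\omega)^2(\chi_0-\tilde\chi)=0 .$$

All coefficients are analytic in $m_0$, since $J_*={\rm artanh}(m_0)/m_0$. By symmetry $\chi$ is even in $m_0$ and $k$ is odd, and $\tilde r\to r<1$ as $m_0\to0$. Hence $\tilde\chi=1-q+O(m_0^2)$. Also $1-J_*\chi_0=\frac23m_0^2+O(m_0^4)$.

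Substituting $\omega=m_0\nu$ and dividing by $qm_0^2$ gives

$$c_J\nu^2+1+m_0\nu\big(c_J\nu^2/q+\tfrac23c_J+2\big)=O(m_0^2).$$

The implicit function theorem yields the eigenvalues

$$\omega=\pm\frac{im_0}{\sqrt{c_J}}+\frac{m_0^2}{2c_J}\Big(\frac1q-2-\frac{2c_J}{3}\Big)+O(m_0^3).$$

Their real part is positive under the stated condition. ∎

Bayes' rule gives $q=\mathbb E\tanh(h_*^2+h_*z)\le h_*^2$. With the choice $c_J=1$ of [4], the instability therefore occurs whenever $h_*\le0.6$ and $T_s$ is just below $1$. At $h_*=1$, comparison with the best linear estimator gives $1-q\le1/2$. The condition then fails, in agreement with the convergence reported there.

## V. SUMMARY

We have proved global convergence of gradient descent and EM for hyper-parameter estimation from a single degraded image, on arbitrary regular graphs, in two regimes. For large degree the result holds for every ordered source and every noise level. For low noise it holds at every degree and temperature, and EM converges to the maximum marginal likelihood estimate with a contraction factor of order $e^{-h_*^2/2}$.

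Near criticality the difference between the algorithms goes beyond speed. On the square lattice EM remains locally convergent, while gradient descent with any given step becomes unstable. In the infinite-range model, gradient learning driven by Glauber dynamics can develop growing oscillations.

At fixed $D$, Theorem 1 gives a small neighborhood of the true values and does not give convergence to a point. Theorem 3 is local. We have counted iterations and have not estimated the cost of the thermal averages. Global convergence on the nearest-neighbor square lattice at high noise remains open.
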